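\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem, fullpage, hyperref}

\title{Chains without cycles in large and bounded fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Chara}{\operatorname{Char}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\sop}{\mathrm{SOP}}
\newcommand{\nsop}{\mathrm{NSOP}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}{Corollary}
\renewcommand{\thecorA}{\Alph{corA}}

\begin{document}

\begin{abstract}
We prove that an infinite $\nsop_4$ field which is virtually large or bounded has projective absolute Galois group.
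Results of this kind were previously available for simple fields.
We deduce exactly which profinite groups are absolute Galois groups of large $\nsop_1$ fields, and we show that a virtually large or bounded $\nsop_n$ field has cohomological dimension less than $\log_2 n$.
The model-theoretic input is a statement about open sets in definable abelian groups, proved by writing down a chain for a relation without cycles.
\end{abstract}

\maketitle

\section{Introduction}

Fix an infinite field $K$ and write $\Gal_K$ for its absolute Galois group.
Following Pop~\cite{Pop}, we call $K$ {\bf large} when every irreducible curve over $K$ has either no smooth $K$-points or infinitely many.
It is {\bf virtually large} when it has a large finite extension.
It is {\bf bounded} when $\Gal_K$ is {\bf small}, that is, has finitely many open subgroups of each index.

Ax showed that $\Gal_K$ is projective when $K$ is pseudo algebraically closed (PAC)~\cite{Ax}.
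Since infinite simple fields are conjectured to be PAC, one would like to derive projectivity from model theory alone.
This was done for supersimple fields by Pillay, Scanlon, and Wagner~\cite{PSW}, and for large simple fields by Pillay and Walsberg~\cite{PW}.
Both proofs use generic types and the finiteness of $K^\times/K^{\times d}$, and so they stop at simplicity.
Many fields are now known further up Shelah's hierarchy
\[
\text{simple} \Longrightarrow \nsop_1 \Longrightarrow \nsop_3 \Longrightarrow \nsop_4 \Longrightarrow \nsop_5 \Longrightarrow \cdots.
\]
Ramsey showed that the levels $\nsop_n$, $n \ge 3$, are distinct among PAC fields~\cite{Ramsey}.
Johnson and Ye constructed large $\nsop_4$ fields which are not PAC~\cite{JY}.
The closest general result in this range is due to Dittmann: every non-trivial valuation on a large $\nsop_n$ field has separably closed henselization~\cite[Appendix]{PW}.
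To our knowledge it was open whether projectivity survives past simplicity, even for large $\nsop_1$ fields.
We show that it survives through $\nsop_4$.
The argument begins with a statement that does not involve fields.

\begin{thmA}\label{thm:closure}
Let $n \ge 3$ and let $G$ be an abelian group definable in an $\nsop_n$ structure.
Give $G$ any topology in which all the reflections $x \mapsto g - x$ are continuous.
If $U_1, \ldots, U_n$ are definable open subsets of $G$, then
\[
\cl(U_1) + \cdots + \cl(U_n) = U_1 + \cdots + U_n.
\]
\end{thmA}

The way we apply this comes from Kaplan, Matthews, and Walsberg~\cite{KMW}, who build on~\cite{FKM}.
They observe that in a non-discrete affine topology a single dilation carries finitely many points into any given neighborhood of the origin~\cite[proof of Lemma~3.2]{KMW}.
Repeating this step, they build trees of definable sets in unbounded large fields.
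Trees of that kind do not help here, because they already occur in $\nsop_1$ PAC fields.
We keep the shrinking step, but dilate only by $d$th powers, so that each coset of $K^{\times d}$ stays in place.
Repetition now produces an infinite chain, and an equation without solutions prevents the chain relation from having cycles.

\begin{thmA}\label{thm:diagonal}
Suppose that $K$ is large or bounded, and is $\nsop_n$ for some $n \ge 3$.
Let $d \ge 1$ be invertible in $K$ and let $a_1, \ldots, a_n \in K^\times$.
Then
\[
a_1 x_1^d + \cdots + a_n x_n^d = 0
\]
has a solution in $(K^\times)^n$.
\end{thmA}

The number of variables does not depend on the degree.
In the bounded case the dilations are supplied by the Hales--Jewett theorem, an idea used in field arithmetic by Im and Larsen~\cite{IL}.
Four variables suffice to express that an element is a quotient of two norms from a Kummer extension.
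This leads to our main result.

\begin{corA}\label{cor:projective}
If $K$ is $\nsop_4$ and is virtually large or bounded, then $\Gal_K$ is projective.
If $K$ is also perfect, then all finite extensions of $K$ have trivial Brauer group.
\end{corA}

Together with known results on PAC fields, this determines the Galois groups that occur.
Here $S(G)$ is the complete inverse system of a profinite group $G$, viewed as a many-sorted first-order structure as in~\cite{DKN, Ramsey}.

\begin{corA}\label{cor:groups}
Let $G$ be a profinite group.
\begin{enumerate}[leftmargin=*]
\item $G$ is the absolute Galois group of a virtually large $\nsop_1$ field if and only if $G$ is projective and $S(G)$ is $\nsop_1$.
\item $G$ is the absolute Galois group of an infinite bounded $\nsop_4$ field if and only if $G$ is small and projective.
\end{enumerate}
In both cases the field may be taken to be PAC, and in particular large.
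\end{corA}

At higher levels we bound the cohomological dimension.

\begin{thmA}\label{thm:cd}
If $K$ is virtually large or bounded, and is $\nsop_n$ for some $n \ge 3$, then $\cd(\Gal_K) < \log_2 n$.
\end{thmA}

The cases $n = 3, 4$ of Theorem~\ref{thm:cd} amount to projectivity.
We prove Corollary~\ref{cor:projective} separately because it is elementary, whereas the general case uses the norm residue theorem.

\medskip
For $n = 3$ and $n = 4$, the number of variables in Theorem~\ref{thm:diagonal} cannot be lowered.
A pseudofinite field of characteristic zero is simple and has an anisotropic binary quadratic form.
The existentially closed fields of characteristic zero in which $x^4 + y^4 + z^4$ is anisotropic are large and $\nsop_4$~\cite{JY}.
The second example also shows that the conclusion of Corollary~\ref{cor:projective} cannot be strengthened to PAC.

We do not decide whether large simple fields are PAC, and we say nothing about fields that are neither virtually large nor bounded.
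We also leave open whether large $\nsop_5$ fields have projective absolute Galois group.
Proposition~\ref{prop:limit} shows that this cannot be deduced from Theorem~\ref{thm:diagonal} alone.

\subsection*{Conventions}
Parameters are allowed in definitions, and a structure is $\nsop_n$ when its theory is.
The letter $\ell$ always denotes a prime.
We write $K^{\times d}$ for the group of non-zero $d$th powers and $\cl(U)$ for the topological closure of $U$.

\section{Proof of Theorem~\ref{thm:closure}}

Let $n \ge 3$.
A theory has $\sop_n$ if in some model there are a definable binary relation $R$ on tuples and a sequence $(u^j)_{j < \omega}$ such that
\begin{enumerate}[label=(\roman*)]
\item $R(u^j, u^k)$ holds whenever $j < k$, and
\item there are no $x^0, \ldots, x^{n-1}$ with $R(x^0, x^1) \wedge \cdots \wedge R(x^{n-2}, x^{n-1}) \wedge R(x^{n-1}, x^0)$.
\end{enumerate}
Otherwise it is $\nsop_n$.
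It is immediate that $\nsop_n$ passes from a field to its finite extensions, since these are definable in it.
For the following see~\cite[\S 2]{Shelah} and~\cite{DS}.

\begin{fact}\label{fact:hierarchy}
Simple theories are $\nsop_1$, and $\nsop_1$ theories are $\nsop_3$.
For $n \ge 3$, every $\nsop_n$ theory is $\nsop_{n+1}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Reflections are involutions, and each translation is a composite of two reflections.
So all these maps are homeomorphisms.
Fix $g_i \in \cl(U_i)$ for each $i$.
We must show that $g_1 + \cdots + g_n$ lies in $U_1 + \cdots + U_n$.
Replacing $U_i$ by $U_i - g_i$, we reduce to the case where every $g_i$ is $0$.
Assume towards a contradiction that $0 \notin U_1 + \cdots + U_n$.

Read indices modulo $n$.
For $x, y \in G^n$ define
\[
R(x, y) \quad\Longleftrightarrow\quad x_i - y_{i+1} \in U_i \ \text{ for every } i \in \Zz/n\Zz.
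\]
We first check (ii).
Suppose that $(x^i)_{i \in \Zz/n\Zz}$ satisfies $R(x^i, x^{i+1})$ for all $i$.
The $i$th condition in $R(x^i, x^{i+1})$ says that $x^i_i - x^{i+1}_{i+1} \in U_i$.
These $n$ differences sum to $0$, contrary to our assumption.

For (i) we choose $u^k \in U_1 \times \cdots \times U_n$ by recursion on $k$.
Suppose that $u^j$ has been chosen for all $j < k$.
For each $i$ put
\[
N_i = \bigcap_{j < k} (u^j_i - U_i),
\]
where an empty intersection is $G$.
This set is open, and it contains $0$ because $u^j_i \in U_i$.
As $0 \in \cl(U_{i+1})$, we may pick $u^k_{i+1} \in U_{i+1} \cap N_i$.
Then $u^j_i - u^k_{i+1} \in U_i$ for all $i$ and all $j < k$, so $R(u^j, u^k)$ holds.
Thus $R$ witnesses $\sop_n$, a contradiction.
\end{proof}

The proof uses no saturation, and the topology need not be definable or invariant.

\section{Consequences over fields}

We begin with the form of Gallai's theorem needed in the bounded case.

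\begin{lemma}\label{lem:gallai}
Color $K$ with finitely many colors and let $F \subseteq K$ be finite and nonempty.
Then $x + yF$ is monochromatic for some $x \in K$ and $y \in K^\times$.
\end{lemma}

\begin{proof}
By the Hales--Jewett theorem~\cite{HJ}, there is $N$ such that every coloring of $F^N$ with the given number of colors has a monochromatic combinatorial line.
Since $K$ is infinite, we can choose $t_1, \ldots, t_N \in K$, one at a time, so that no nonempty subsum vanishes.
Give $w \in F^N$ the color of $\sum_i w_i t_i$.
Take a monochromatic line and let $I \neq \emptyset$ be its set of varying coordinates.
The image of this line in $K$ has the form $x + yF$ with $y = \sum_{i \in I} t_i \neq 0$.
\end{proof}

The next lemma is the shrinking step.

\begin{lemma}\label{lem:shrink}
Suppose that $K$ is large or bounded, let $d \ge 1$ be invertible in $K$, and put $P = K^{\times d}$.
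For every $a \in K^\times$ and every finite $F \subseteq K$, there is $\lambda \in aP$ with $1 + \lambda F \subseteq P$.
\end{lemma}

\begin{proof}
Suppose first that $K$ is large.
Consider the curve in the variables $s$ and $(y_c)_{c \in F}$ given by
\[
y_c^d = 1 + a c s^d \qquad (c \in F).
\]
At the point where $s = 0$ and every $y_c = 1$, the Jacobian matrix with respect to the $y_c$ is $d$ times the identity.
So this is a smooth $K$-point, and the component through it has infinitely many $K$-points.
Only finitely many of these lie over each value of $s$, and only finitely many values of $s$ make some $y_c$ vanish.
Hence there is a $K$-point with all coordinates non-zero.
Take $\lambda = a s^d$.

Now suppose that $K$ is bounded.
Then $K^\times/P \cong H^1(\Gal_K, \mu_d)$ is finite~\cite[III, \S 4]{Serre}.
Let $T$ be a set of representatives for the cosets of $P$, and put
\[
F' = \{0, 1\} \cup \{tc : t \in T,\ c \in F\}.
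\]
Color each non-zero element of $K$ by its coset, and give $0$ a color of its own.
Lemma~\ref{lem:gallai} yields a monochromatic set $x + yF'$ with $y \ne 0$.
This set contains $x$ and has at least two elements, so $x \neq 0$ and $x + yF' \subseteq xP$.
Thus $1 + (y/x)F' \subseteq P$.
Choose $t \in T$ with $ty/x \in aP$, and take $\lambda = ty/x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
Put $P = K^{\times d}$.
Give $K$ the topology generated by the sets $aP + b$, for $a \in K^\times$ and $b \in K$.
Reflections permute these sets, so they are continuous.
If $aP + b$ contains $0$, then $b \neq 0$ and $aP = -bP$, so
\[
aP + b = \{x \in K : 1 - x/b \in P\}.
\]
Every neighborhood of $0$ therefore contains $\{x : 1 + xF \subseteq P\}$ for some finite $F$.
By Lemma~\ref{lem:shrink}, $0$ lies in the closure of every coset of $P$.
These cosets are definable and open, so Theorem~\ref{thm:closure} gives $0 \in a_1 P + \cdots + a_n P$.
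\end{proof}

We turn to Galois groups.
Items (1)--(3) below are in~\cite[I, \S\S 3.3, 3.4, 4.1, 5.9 and II, \S 2.2]{Serre}, and (4) is the main theorem of~\cite{Serre65}.

\begin{fact}\label{fact:cd}
Let $E$ be the fixed field of an $\ell$-Sylow subgroup of $\Gal_K$, and let $k \ge 1$.
\begin{enumerate}[leftmargin=*]
\item $\cd_\ell(\Gal_K) < k$ if and only if $H^k(\Gal_E, \Zz/\ell\Zz) = 0$.
\item If $\ell = \Chara(K)$, then $\cd_\ell(\Gal_K) \le 1$.
\item A profinite group is projective if and only if its cohomological dimension is at most $1$.
\item A torsion-free profinite group has the same cohomological dimension as each of its open subgroups.
\end{enumerate}
\end{fact}

If $\ell \neq \Chara(K)$, then $E$ contains $\mu_\ell$, since $[E(\mu_\ell) : E]$ is a power of $\ell$ dividing $\ell - 1$.
Largeness passes to finite extensions~\cite[Prop.~1.2]{Pop}.
So does boundedness, as open subgroups of small groups are small.
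Hence if $K$ satisfies the hypotheses of Theorem~\ref{thm:diagonal}, then so does every finite extension of $K$.

\begin{lemma}\label{lem:virtual}
If $K$ is $\nsop_n$ for some $n \ge 3$ and $L/K$ is finite, then $\cd(\Gal_K) = \cd(\Gal_L)$.
\end{lemma}

\begin{proof}
As noted in~\cite[Appendix]{PW}, $K$ is not formally real.
Indeed, in a formally real field the relation ``$y - x$ is a non-zero sum of four squares'' has no cycles, and $0, 1, 2, \ldots$ is a chain for it.
By the Artin--Schreier theorem, $\Gal_K$ is therefore torsion-free.
Now apply Fact~\ref{fact:cd}(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:projective}]
We show that $\cd(\Gal_K) \le 1$.
By Lemma~\ref{lem:virtual} we may assume that $K$ is large or bounded.
By Fact~\ref{fact:cd}(2) we need only consider primes $\ell \neq \Chara(K)$.
Fix such an $\ell$ and let $E$ be as in Fact~\ref{fact:cd}.

Let $L$ be a finite separable extension of $E$, and let $L'/L$ be cyclic of degree $\ell$.
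Since $\mu_\ell \subseteq L$, we have $L' = L(\alpha)$ with $\alpha^\ell = a \in L^\times$.
Let $b \in L^\times$.
Apply Theorem~\ref{thm:diagonal} over $K(a,b)$, with $n = 4$ and coefficients $1, -a, -b, ab$.
We obtain $x, y, z, w \in L^\times$ such that
\[
x^\ell - a y^\ell = b\,(z^\ell - a w^\ell).
\]
Neither $x - \alpha y$ nor $z - \alpha w$ is zero, and the equation says that
\[
b = N_{L'/L}\left(\frac{x - \alpha y}{z - \alpha w}\right).
\]
So the norm is surjective, and the relative Brauer group $\Br(L'/L) \cong L^\times/N_{L'/L}(L'^\times)$ is trivial.

As $\Gal_E$ is pro-$\ell$, every finite Galois extension of $E$ is a tower of extensions of this kind.
Each class in $\Br(E)$ is split by such a tower, so descending the tower shows that $\Br(E) = 0$.
Hence $H^2(\Gal_E, \Zz/\ell\Zz) \cong \Br(E)[\ell] = 0$.
By Fact~\ref{fact:cd}, $\Gal_K$ is projective.

Finally, suppose that $K$ is perfect and let $M/K$ be finite.
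For $\ell \neq \Chara(K)$ we have $\Br(M)[\ell] \cong H^2(\Gal_M, \mu_\ell) = 0$.
The Brauer group of a perfect field of characteristic $p > 0$ has no $p$-torsion.
Thus $\Br(M) = 0$.
\end{proof}

For the converse directions of Corollary~\ref{cor:groups} we need the following results.

\begin{fact}\label{fact:pac}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item Every projective profinite group is the absolute Galois group of a PAC field of characteristic zero~\cite{LvdD}.
\item Bounded PAC fields are simple~\cite{CP}.
\item If a field $F$ is $\nsop_1$, then so is $S(\Gal_F)$. The converse holds when $F$ is PAC~\cite{DKN}.
\end{enumerate}
\end{fact}

The first half of (3) combines two statements from~\cite{DKN}.
For a sufficiently big algebraically closed field $\Omega \supseteq F$, the pair $(\Omega, F)$ is $\nsop_1$ whenever $F$ is, and this pair interprets $S(\Gal_F)$.
The second half is~\cite[Prop.~6.7]{DKN}, and goes back to work of Chatzidakis and of Ramsey.

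\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The conditions on $G$ are necessary by Fact~\ref{fact:hierarchy}, Corollary~\ref{cor:projective}, and Fact~\ref{fact:pac}(3).
Conversely, let $G$ be projective, and use Fact~\ref{fact:pac}(1) to find a PAC field $F$ with $\Gal_F \cong G$.
Then $F$ is infinite and large.
If $S(G)$ is $\nsop_1$, then $F$ is $\nsop_1$.
If $G$ is small, then $F$ is bounded, hence simple, hence $\nsop_4$.
\end{proof}

To prove Theorem~\ref{thm:cd} we replace the four-variable form used above by its higher analogues.
These forms, and their relation to symbols, are taken from Krashen and Matzri~\cite{KM}.
We include the short argument.

Let $L$ be a field and let $a_1, \ldots, a_k \in L^\times$.
Define diagonal forms $q_j$ of degree $\ell$ in $2^j$ variables by
\[
q_0(x) = x^\ell, \qquad q_j(x', x'') = q_{j-1}(x') - a_j\, q_{j-1}(x'').
\]
We work in the Milnor ring $K^M_*(L)/\ell$.
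It is graded commutative, and it satisfies $\{u, 1 - u\} = 0$ and $\{u, -u\} = 0$ whenever these symbols are defined.
Put $s_j = \{a_1, \ldots, a_j\}$, with $s_0 = 1$.

\begin{lemma}\label{lem:symbols}
Let $0 \le j \le k$.
\begin{enumerate}[leftmargin=*]
\item If $c \in L^\times$ is a value of $q_j$, then $s_j \{c\} = 0$.
\item If $q_j$ has a non-trivial zero over $L$, then $s_j = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are clear for $j = 0$.
Let $j \ge 1$, assume both for $j - 1$, and write $s = s_{j-1}$ and $a = a_j$.

For (1), write $c = c' - a c''$ with $c', c''$ values of $q_{j-1}$.
If $c'' = 0$, then $s\{c\} = 0$, so $s\{a, c\} = 0$.
If $c' = 0$, then $s\{a, c\} = s\{a, -a\} + s\{a, c''\} = 0$.
Otherwise $c'/c$ and $-ac''/c$ are non-zero and sum to $1$.
Using $s\{c'\} = s\{c''\} = 0$ and $\{c, -1/c\} = -\{c, -c\} = 0$, we get
\[
0 = s\{c'/c,\, -ac''/c\} = s\{1/c,\, -a/c\} = -s\{c, a\} = s_j\{c\}.
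\]

For (2), let $(x', x'')$ be a non-trivial zero, and put $c' = q_{j-1}(x')$ and $c'' = q_{j-1}(x'')$.
Then $c' = a c''$.
If $c'' \neq 0$, then (1) gives $s_j = s\{c'\} - s\{c''\} = 0$.
If $c'' = 0$, then $c' = 0$ too, so one of $x', x''$ is a non-trivial zero of $q_{j-1}$ and $s = 0$.
\end{proof}

The following is the norm residue theorem of Rost and Voevodsky; see~\cite{HW}.

\begin{fact}\label{fact:residue}
If $\ell \neq \Chara(L)$, then $K^M_k(L)/\ell \cong H^k(\Gal_L, \mu_\ell^{\otimes k})$ for every $k$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:cd}]
Let $k$ be least such that $2^k \ge n$.
Then $k \ge 2$ and $k - 1 < \log_2 n$, so it suffices to show that $\cd(\Gal_K) < k$.
By Lemma~\ref{lem:virtual} we may assume that $K$ is large or bounded.
By Fact~\ref{fact:cd}(2) we need only consider $\ell \neq \Chara(K)$.

Let $E$ be as in Fact~\ref{fact:cd}, and let $a_1, \ldots, a_k \in E^\times$.
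The finite extension $K(a_1, \ldots, a_k)$ is $\nsop_{2^k}$ by Fact~\ref{fact:hierarchy}.
Theorem~\ref{thm:diagonal} therefore gives a non-trivial zero of $q_k$ in this field, and hence in $E$.
By Lemma~\ref{lem:symbols}, $\{a_1, \ldots, a_k\}$ vanishes in $K^M_k(E)/\ell$.
Symbols generate this group, so it is trivial.
Since $\mu_\ell \subseteq E$, Fact~\ref{fact:residue} yields $H^k(\Gal_E, \Zz/\ell\Zz) = 0$.
We conclude by Fact~\ref{fact:cd}(1).
\end{proof}

We end by showing that diagonal forms in five or more variables do not detect the Brauer group.
The construction is a tower of function fields, in the manner of Merkurjev's examples of fields with prescribed $u$-invariant.
We make no claim that the resulting field is $\nsop_5$.

\begin{proposition}\label{prop:limit}
There is a large field $F$ of characteristic zero with $\Br(F) \neq 0$ and with the following property.
Over every finite extension of $F$, every diagonal form in at least five variables with non-zero coefficients has a zero whose coordinates are all non-zero.
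\end{proposition}

\begin{proof}
Let $M$ be a field of characteristic zero.
We consider smooth, projective, geometrically integral $M$-varieties $V$ of two types:
\begin{enumerate}[label=(\alph*)]
\item curves with an $M$-point;
\item Weil restrictions to $M$ of smooth diagonal hypersurfaces $H$ in at least five variables, defined over a finite extension $L/M$.
\end{enumerate}
We claim that $\Br(M) \to \Br(M(V))$ is injective for both types.
As $V$ is smooth, $\Br(V)$ embeds in $\Br(M(V))$.
In type (a), evaluation at the $M$-point splits the map $\Br(M) \to \Br(V)$.

In type (b), write $\overline{V}$ and $\overline{H}$ for the base changes to an algebraic closure.
We use the exact sequence
\[
\Pic(V) \longrightarrow \Pic(\overline{V})^{\Gal_M} \longrightarrow \Br(M) \longrightarrow \Br(V).
\]
Since $\dim H \ge 3$, the Grothendieck--Lefschetz theorem shows that $\Pic(\overline{H})$ is freely generated by $\mathcal{O}(1)$.
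The variety $\overline{V}$ is the product of the $[L:M]$ conjugates of $\overline{H}$, each of which has trivial Picard variety.
So $\Pic(\overline{V})$ is freely generated by the pullbacks of the hyperplane classes, and $\Gal_M$ permutes these transitively.
The invariants are generated by their sum.
This is the class of the norm of $\mathcal{O}(1)$, which is a line bundle on $V$.
Thus the first map in the sequence is surjective, and the claim follows.

Both types are preserved under regular extension of the base field.
Starting from $\Qq$, build a chain of countable fields, each the function field of a variety of type (a) or (b) over the previous field.
Arrange that every such variety defined at some stage is used at infinitely many later stages.
Let $F$ be the union.
By the claim $\Br(\Qq)$ injects into $\Br(F)$, so $\Br(F) \neq 0$.

Every variety of type (a) or (b) over $F$ is defined at some stage of the chain.
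Those of type (a) acquire infinitely many points, so $F$ is large.
For type (b), the generic point of the Weil restriction gives a point of $H$ with no zero coordinate.
\end{proof}

\end{document}
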